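\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{tikz-cd}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{prop}[mydef]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{On open-closed maps for finite cyclic groups, with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed monotone symplectic manifold. Chen proved that, over a field of odd characteristic $p$, the $\Z/p$-equivariant open-closed map of $M$ is recovered from Ganatra's cyclic open-closed map through a Gysin comparison for Hochschild homology. We prove such a comparison for every finite cyclic group $\Z/n$ and every commutative coefficient ring. This includes $p=2$ and the integers. Our Gysin map is given by a closed formula, and for one choice of Floer data, independent of $n$ and of the ring, the comparison is an equality of chain maps. Conversely, over $\Z$ or $\Z/\ell$, the finite cyclic open-closed maps together determine the cyclic one on cohomology. The proof has three ingredients: 1) a non-unital $n$-fold Hochschild complex modelled on configurations of points on a circle, 2) a strict circle action on a truncation of this complex, and 3) Floer data that are equivariant for the whole circle.
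\end{abstract}

\section{Introduction}
1.1. \textbf{Motivation and background}. Let $(M,\omega)$ be a closed monotone symplectic manifold and $R$ a commutative ring. Let $\cF$ be the monotone Fukaya category of $M$ over $R$ with disk potential $\lambda\in R$. We write $QH$ for a Morse complex of $M$ over $R$, shifted by $\frac12\dim_{\mathbb R}M$ so that open-closed maps have degree $0$. Ganatra \cite{Gan} refined the open-closed map to a map out of the negative cyclic complex,
\begin{equation}
OC^{S^1}:CC^{S^1}(\cF)\longrightarrow QH[[t]].
\end{equation}
Chen \cite{Che1,Che2} introduced a second refinement $OC^{\Z/p}$, which expresses quantum Steenrod operations in terms of $\cF$. It is built from a different chain complex and different families of disks. This paper concerns the relation between the two.

Complexes are cohomologically $\Z/2$-graded, and signs follow the Koszul rule. The variables $t$ and $\theta$ have degrees $2$ and $1$. Maps and homotopies between complexes of power series are always $R[[t]]$-linear.

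\begin{mydef}
Let $(C,D)$ be a complex with an action of $\Z/n=\langle\tau\rangle$, and put $N=1+\tau+\dots+\tau^{n-1}$. Its \emph{homotopy fixed point complex} is $C^{h\Z/n}=C[[t]]\oplus\theta C[[t]]$, with
\begin{equation}\label{eq:hfp}
dx=Dx+\theta(\tau-1)x,\qquad d(\theta x)=-\theta Dx+tNx.
\end{equation}
For a complex $(E,d)$ of $R[[t]]$-modules, the \emph{Gysin complex} is $K_n(E)=E\oplus\theta E$, with
\begin{equation}
d(\theta x)=-\theta\,dx+nt\,x.
\end{equation}
\end{mydef}

For the trivial action, $QH^{h\Z/n}=K_n(QH[[t]])$. If $nR=0$, then $K_n(E)$ is the direct sum of $E$ and a shifted copy of $E$.

For an $\mathcal A_\infty$-category $A$, let ${}_nCC(A)$ be the Hochschild complex with coefficients in the $n$-th tensor power of the diagonal bimodule \cite[Definition 2.7]{Che2}. The group $\Z/n$ permutes the factors, and we set $CC^{\Z/n}(A)={}_nCC(A)^{h\Z/n}$. Chen's construction applies to any $n$ and gives a map $OC^{\Z/n}:CC^{\Z/n}(\cF)\to QH^{h\Z/n}$, recalled in section 2.5.

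\begin{thm}[{\cite[Proposition 1.5, Theorem 1.6]{Che1}}]\label{thm:chen}
Let $R$ be a field of odd characteristic $p$. For cohomologically unital $A$ there is a quasi-isomorphism $K_p(CC^{S^1}(A))\to CC^{\Z/p}(A)$. For $A=\cF$, its composite with $OC^{\Z/p}$ is homotopic to $K_p(OC^{S^1})$.
\end{thm}

The algebraic half of this statement has a known abstract form. For a complex with a circle action, the $\Z/n$-fixed points are a base change of the $S^1$-fixed points, cf.\ \cite[section IV.4]{NS}. Edgewise subdivision \cite{BHM} then describes the $\Z/n$-action on the Hochschild complex of an algebra. Mod $p$ versions also appear in \cite[Appendix A.3]{Che3} and \cite[section 3]{Sei2}. These results do not involve open-closed maps. In \cite{Rez}, comparisons of equivariant open-closed maps are among the hypotheses.

To our knowledge, Theorem \ref{thm:chen} is still the only comparison between the two Floer-theoretic constructions. It excludes $p=2$, composite $n$, and rings such as $\Z$ and $\Z/p^2$. Its Gysin map is a composite of $\infty$-categorical equivalences, and \cite[Remark 1.7]{Che1} explains the obstacles to an explicit treatment. We remove these restrictions and give an explicit treatment.

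1.2. \textbf{The $\Z/n$-Gysin comparison for open-closed maps}. The formula for the Gysin map takes values in an enlargement of ${}_nCC(A)$.

\begin{mydef}\label{def:nu}
Mark the points $j/n$ on the circle $\mathbb R/\Z$. The \emph{non-unital $n$-fold Hochschild complex} ${}_nCC^{nu}(A)$ is spanned by nonempty cyclically composable words of morphisms, written around the circle. A letter either lies in one of the $n$ open arcs, where it has its reduced degree, or occupies a marked point, where it has its usual degree. Each marked point holds at most one letter. The differential applies $\mathcal A_\infty$-operations and slides letters onto empty marked points; see \eqref{eq:D} and \eqref{eq:delta}. The generator $\tau$ rotates by $1/n$.
\end{mydef}

The words occupying all marked points span the subcomplex ${}_nCC(A)$. For $n=1$ we get the usual non-unital Hochschild complex $CC^{nu}(A)$. It carries Connes' operator $B$, and $CC^{S^1}(A)=(CC^{nu}(A)[[t]],D+tB)$.

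Let $x\in CC^{nu}(A)$ be a word. Define $\sd\,x\in{}_nCC^{nu}(A)$ as the sum of all ways of inserting the marked points $1/n,\dots,(n-1)/n$, unoccupied, between its letters. If a letter of $x$ occupies $0$, let $E_jx$ be the sum of all ways of writing the cyclic word $x$ in the open arcs with that letter in $(j/n,(j+1)/n)$. Otherwise put $E_jx=0$.

We call $A$ \emph{unital} if each object has a cocycle $e$ such that $\mu^2(e,\cdot)$ is chain homotopic to the identity. Over a field, this follows from cohomological unitality. The Fukaya category is unital over every $R$.

\begin{prop}\label{prop:alg}
Let $A$ be an $\mathcal A_\infty$-category over a commutative ring $R$, and let $n\ge1$.
\begin{enumerate}[label=\arabic*)]
\item The formulas
\begin{equation}\label{eq:Phi}
\Phi_n(x)=\sd\,x+\theta E_0x,\qquad \Phi_n(\theta x)=\theta\,\sd\,x-t\sum_{j=0}^{n-1}(n-1-j)E_jx
\end{equation}
define a homotopy equivalence $\Phi_n:K_n(CC^{S^1}(A))\to{}_nCC^{nu}(A)^{h\Z/n}$. It commutes strictly with $\mathcal A_\infty$-functors and with change of coefficients.
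\item If $A$ is unital, the inclusion $\iota:CC^{\Z/n}(A)\to{}_nCC^{nu}(A)^{h\Z/n}$ is a homotopy equivalence.
\end{enumerate}
\end{prop}

For unital $A$, let $\Psi_n$ be the composite of $\Phi_n$ with a homotopy inverse of $\iota$. The following is our main result.

\begin{thm}\label{thm:main}
Let $M$ be a closed monotone symplectic manifold, $R$ a commutative ring, and $n\ge1$.
\begin{enumerate}[label=\arabic*)]
\item There is a choice of Floer data, independent of $n$ and $R$, for which $OC^{\Z/n}$ extends to a chain map $\widetilde{OC}{}^{\Z/n}$ on ${}_nCC^{nu}(\cF)^{h\Z/n}$ satisfying
\begin{equation}\label{eq:strict}
\widetilde{OC}{}^{\Z/n}\circ\Phi_n=K_n(OC^{S^1}).
\end{equation}
\item For arbitrary choices of Floer data for $OC^{S^1}$ and for $OC^{\Z/n}$, the following diagram commutes up to homotopy:
\begin{equation}
\begin{tikzcd}[row sep=1cm,column sep=2cm]
CC^{\Z/n}(\cF)\arrow[r,"OC^{\Z/n}"]& QH^{h\Z/n}\\
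K_n(CC^{S^1}(\cF))\arrow[u,"\Psi_n","\simeq"']\arrow[ur,"K_n(OC^{S^1})"']&
\end{tikzcd}
\end{equation}
\end{enumerate}
\end{thm}

Taking $n=p$ odd and $R$ a field of characteristic $p$ gives Theorem \ref{thm:chen}. In general the term $nt$ in $K_n$ is necessary: $H^*(B\Z/n;R)$ is two copies of $R[[t]]$ only when $nR=0$. The periodic and homotopy orbit versions of Theorem \ref{thm:main} follow by tensoring with $R((t))$ and $R((t))/tR[[t]]$.

Write $HH^{G}$ for the cohomology of $CC^{G}(\cF)$.

\begin{cor}\label{cor:main}
\begin{enumerate}[label=\arabic*)]
\item There is a long exact sequence
\[\cdots\to HH^{S^1}\xrightarrow{\;nt\;}HH^{S^1}\to HH^{\Z/n}\to HH^{S^1}\to\cdots,\]
which the open-closed maps send to the corresponding sequence for $H^*(M;R)[[t]]$.
\item Suppose $nR=0$, and let $\Lambda_n=R[[t]][\theta]/(\theta^2-\binom n2t)$. Then $HH^{\Z/n}\cong\Lambda_n\otimes_{R[[t]]}HH^{S^1}$ as $\Lambda_n$-modules, and $OC^{\Z/n}=1\otimes OC^{S^1}$. In particular, in characteristic $2$, the map $OC^{\Z/2}$ is obtained from $OC^{S^1}$ by adjoining a square root of $t$.
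\item On cohomology, the maps $OC^{\Z/n}$ commute with restriction to subgroups. If $\ell R=0$ for some integer $\ell\geq1$, then $HH^{S^1}\cong\varprojlim_nHH^{\Z/n}$ and $OC^{S^1}=\varprojlim_nOC^{\Z/n}$, with $n$ ordered by divisibility. If $R=\Z$, the classes $OC^{\Z/n}(\Psi_nx)$, $n\ge1$, determine $OC^{S^1}(x)$ for every $x\in HH^{S^1}$.
\end{enumerate}
\end{cor}

\begin{rmk}
The difficulty in Theorem \ref{thm:main} is that $B$ does not see the subgroup $\Z/n$, while ${}_nCC(A)$ does not see the circle. Both complexes come from cell decompositions of configuration spaces of cyclically ordered points on a circle. Rotation is not cellular for these decompositions. However, each configuration space is homotopy equivalent to a circle, so its cochains can be truncated in degree $1$ without loss. On the truncation, rotation through $1/n$ gives a strict homotopy $\sigma$ from $1$ to $\tau$, with $\sigma^2=0$.
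\end{rmk}

The proof has three steps.
\begin{enumerate}[label=\arabic*)]
\item We construct $\sigma$ and use it to define $\Phi_n$.
\item We choose $S^1$-equivariant Floer data parametrized by $S^\infty$. The operations attached to the cells of $S^\infty$ then satisfy $O_{2k+1}=O_{2k}\sigma$, and this implies \eqref{eq:strict}.
\item We map Ganatra's parameter spaces with degree one onto the even cells of $S^\infty$. This identifies our cyclic map with his.
\end{enumerate}
The dg algebra generated by $\tau$ and $\sigma$, and the mod $p$ form of the maps in section 5.1, come from \cite[section 5.1]{Che1}, where they are applied to an abstract model of the circle action. The case $n=1$ of our cell decomposition underlies \cite{Gan}, and a related description appears in \cite[section 5]{GS}. Floer data parametrized by $S^\infty$ are a standard device, cf.\ \cite{SW}. The limit in Corollary \ref{cor:main} parallels the use of $\Z/p^\infty$ in \cite[section 3]{Sei2}. We do not compare $\Psi_p$ with the particular quasi-isomorphism constructed in \cite{Che1}.

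Section 2 recalls the two open-closed maps. Section 3 constructs ${}_nCC^{nu}$ and $\sigma$. Section 4 treats circle-equivariant Floer data. Section 5 proves Proposition \ref{prop:alg} and the identity \eqref{eq:strict}. Section 6 makes the comparison with the classical constructions and completes the proofs.

\section{Fukaya categories and open-closed maps}
2.1. \textbf{The monotone Fukaya category}. We follow \cite[section 2]{She} and \cite[section 2.1]{Che1}. Objects of $\cF$ are oriented spin monotone Lagrangians with rank one $R$-local systems and disk potential $\lambda$. All structure constants are signed counts weighted by holonomy, so they make sense over $R$. We fix consistent regular Floer data on the spaces $\overline{\mathcal R}^{l+1}$ of disks with $l$ inputs and one output. They depend only on the underlying Lagrangians. Let $e$ count disks with one output and no inputs. Gluing shows that $\mu^2(e,\cdot)$ is chain homotopic to the identity, so $\cF$ is unital.

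For any $\mathcal A_\infty$-category $A$ we put $V=A[1]$. The operations $\mu^l:V^{\otimes l}\to V$, $l\ge1$, have degree $1$ and satisfy the $\mathcal A_\infty$-relations with Koszul signs.

2.2. \textbf{Parameter spaces of domains}. Let $I$ be a nonempty finite cyclically ordered set, so $\Aut(I)\cong\Z/|I|$. A \emph{block} is a sequence $J=(i,i+1,\dots,i+l-1)$ in $I$ with $1\le l\le|I|$. Collapsing it to one element gives a cyclically ordered set $I/J$.

Identify $\mathbb R/\Z$ with the boundary of the unit disk, and let $\rho_s$ be counterclockwise rotation by $s\in\mathbb R/\Z$. Let $X_I$ be the space of injections $z:I\to\mathbb R/\Z$ preserving the cyclic order. It parametrizes disks with boundary inputs $z_i$ and an interior output at the center. Disk bubbling compactifies it to a manifold with corners $\overline X_I$. The codimension one faces are $X_{I/J}\times\mathcal R^{|J|+1}$ for blocks with $|J|\ge2$. The group $\Aut(I)$ acts freely on $\overline X_I$.

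Mark the points $j/n$. An \emph{$n$-cell} of $X_I$ is specified by saying which inputs occupy which marked points, and which inputs lie, in which order, in each open arc. It is a product of open simplices, and its codimension is the number of occupied marked points. We call it \emph{full} if all $n$ are occupied. The full cells are the spaces $\mathcal R^1_{k_1,\dots,k_n}$ of \cite[section 2.3]{Che1}. For $n=1$, the full cells are Ganatra's spaces $\check{\mathcal R}^1$. The remaining cells are his spaces $\hat{\mathcal R}^1$, with the auxiliary boundary point $z_f$ placed at $0$ and forgotten.

2.3. \textbf{Floer data}. A \emph{family of Floer data} over a parameter space $\Gamma$ assigns a Floer datum to each point of $\Gamma\times\overline X_I$, for all $I$ and all Lagrangian labels. It must be invariant under relabelling by $\Aut(I)$, and consistent with the data of section 2.1 along the faces. Families may be piecewise smooth, in which case regularity is required on each piece. We count solutions of Floer's equation whose center satisfies the usual incidence condition for a critical point $y$ of the Morse function.

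We use only the following standard analytic facts, cf.\ \cite[sections 9 and 12]{Sei1} and \cite[section 2]{She}. They are also the facts on which the definitions in \cite{Gan,Che2} rest.
\begin{enumerate}[label=(A\arabic*)]
\item The space of Floer data on a given disk is contractible. Hence consistent families can be constructed inductively, extending compatible data given on the boundary of the parameter space. Equivariance for a free action is achieved by working on the quotient.
\item Given countably many smooth maps from manifolds to the space of parameters, a generic family makes all the pulled-back moduli spaces regular. The maps need not be injective, because varying the datum at a single parameter value already makes the universal linearized operator surjective.
\item For regular data, moduli spaces of virtual dimension $0$ are finite. Those of dimension $1$ compactify to oriented $1$-manifolds. At a boundary point, either a Floer strip or Morse trajectory breaks off, or the parameter reaches a codimension one face. Monotonicity excludes sphere bubbles and unpunctured disk bubbles in these dimensions.
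\end{enumerate}
For oriented $\Gamma$ and a word $x$ with underlying cell $c$, let $O_\Gamma(x)\in QH$ be the count of rigid solutions over $\Gamma\times c$ with inputs the letters of $x$. Its signs are specified in section 4.1. The papers \cite{Gan,Che1} write the same counts in other sign conventions. No further choice is involved: cancellation of boundary terms fixes the signs of all cells, inductively, from that of the disk with one input.

2.4. \textbf{The cyclic open-closed map}. Let
\begin{equation}
\cG_k=\{(p_1,\dots,p_k):0\le|p_1|\le\dots\le|p_k|\le\tfrac12\}
\end{equation}
be the space of $k$ auxiliary interior points. We use polar coordinates, so $\cG_k$ is the product of a $k$-simplex and a $k$-torus. Its faces are $F_i=\{|p_i|=|p_{i+1}|\}$ for $0\le i<k$, where $p_0=0$, and the \emph{outer face} $|p_k|=\frac12$. Parametrize the outer face by
\begin{equation}\label{eq:outer}
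[0,1]\times\cG_{k-1}\ni(s,p)\longmapsto e^{-2\pi is}(p,\tfrac12).
\end{equation}
Orient $\cG_k$ inductively so that \eqref{eq:outer} gives the boundary orientation. A \emph{cyclic Floer datum} consists of families over all $\cG_k$ satisfying two conditions.
\begin{enumerate}[label=(G\arabic*)]
\item On $F_i$ with $i\ge1$, the datum is pulled back from $\cG_{k-1}$ by forgetting $p_{i+1}$. On $F_0$, it does not depend on $\arg p_1$.
\item The datum at $(e^{-2\pi is}(p,\frac12),z)$ is the pullback under $\rho_s$ of the datum at $(p,\rho_sz)$.
\end{enumerate}
Ganatra's data \cite[section 5]{Gan}, whose conditions are listed in \cite[section 2.2]{Che1}, are of this form once $z_f$ is forgotten. Indeed, his conditions on $|p_k|=\frac12$ say that the direction of $p_k$ takes over the role of $z_0$ or $z_f$, which is (G2). His compactification has extra faces where $z_f$ lies on a bubble. These do not affect the counts, which take place over open cells. The cyclic open-closed map is
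\begin{equation}
OC^{S^1}=\sum_{k\ge0}t^kO_{\cG_k}:CC^{S^1}(\cF)\to QH[[t]].
\end{equation}

2.5. \textbf{The $\Z/n$-equivariant open-closed map}. Let $S^\infty\subset\mathbb C^\infty$ be the unit sphere, with $\tau$ acting by $e^{2\pi i/n}$. Put
\[\Delta_{2k}=\{w\in S^\infty:w_k\geq0,\ w_j=0\text{ for }j>k\}.\]
This is a ball with boundary $S^{2k-1}$. Let $\Delta_{2k+1}$ be $[0,1/n]\times\Delta_{2k}$, mapped to $S^\infty$ by $(s,w)\mapsto e^{2\pi is}w$. Orient $\Delta_{2k+2}$ so that its boundary is oriented as $[0,1]\times\Delta_{2k}$. Up to faces whose images have lower dimension,
\begin{equation}\label{eq:cells}
\partial\Delta_{2k}=N\Delta_{2k-1},\qquad\partial\Delta_{2k+1}=(\tau-1)\Delta_{2k}.
\end{equation}
For a family over $S^\infty$, consider the condition
\begin{equation}\label{eq:equiv}
\text{the datum at }(e^{2\pi is}w,z)\text{ is the pullback under $\rho_s$ of the datum at }(w,\rho_sz).
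\end{equation}
A \emph{$\Z/n$-Floer datum} is a family over $S^\infty$, defined on the closures of the full $n$-cells, that satisfies \eqref{eq:equiv} for $s=1/n$. Put $O_j=O_{\Delta_j}$ and $O_{-1}=0$. By \eqref{eq:equiv} we have $O_{\tau\Delta_j}=O_j\tau$. So \eqref{eq:cells} and Lemma \ref{lem:stokes} below give
\begin{equation}\label{eq:rel}
dO_{2k}-O_{2k}D=O_{2k-1}N,\qquad dO_{2k+1}+O_{2k+1}D=O_{2k}(\tau-1).
\end{equation}
Define
\begin{equation}\label{eq:P}
P=\sum_{j=0}^{n-1}(n-1-j)\tau^j,\qquad\text{so that}\qquad(\tau-1)P=N-n.
\end{equation}

\begin{lemma}\label{lem:assemble}
Let $C$ be a complex with a $\Z/n$-action and $E$ a complex with trivial action. Let $O_j:C\to E$ be maps of degree $-j$ satisfying \eqref{eq:rel}. Then
\begin{equation}\label{eq:G}
G(x)=\sum_kt^k(O_{2k}x-\theta O_{2k+1}x),\qquad G(\theta x)=\sum_kt^k(\theta O_{2k}x+tO_{2k+1}Px)
\end{equation}
defines a chain map $C^{h\Z/n}\to E^{h\Z/n}$.
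\end{lemma}
\begin{proof}
In $dG(x)-G(dx)$, the coefficients of $t^k$ and $t^k\theta$ are
\[dO_{2k}-nO_{2k-1}-O_{2k}D-O_{2k-1}(N-n),\qquad dO_{2k+1}+O_{2k+1}D-O_{2k}(\tau-1),\]
applied to $x$. In $dG(\theta x)-G(d(\theta x))$, the coefficients of $t^{k+1}$ and $t^k\theta$ are
\[nO_{2k}+(dO_{2k+1}+O_{2k+1}D)P-O_{2k}N,\qquad -dO_{2k}+O_{2k}D+O_{2k-1}N.\]
All four vanish by \eqref{eq:rel} and \eqref{eq:P}.
\end{proof}

We define $OC^{\Z/n}$ by \eqref{eq:G} with $C={}_nCC(\cF)$. For $n=p$ in characteristic $p$ we have $P=(\tau-1)^{p-2}$. This is then the map of \cite[section 2.4]{Che1}; compare also \cite[(6.66), (6.67)]{Che1}.

\section{Cyclic objects from configuration spaces}
In 3.1 we attach a complex to any system of coefficients on cyclically ordered sets. In 3.2 we take cellular cochains on $X_I$ as coefficients, and in 3.3 we construct $\sigma$. No flatness assumption on $A$ is needed.

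3.1. \textbf{Coefficient systems}. A \emph{coefficient system} $F$ assigns a bounded complex $(F(I),\delta)$ to each cyclically ordered set $I$, functorially in isomorphisms. It also assigns a chain map $J^*:F(I)\to F(I/J)$ to each block, compatibly with isomorphisms and equal to the identity when $|J|=1$. A composite of such maps must depend only on the composite collapse, with the linear orders on its fibers. In other words, $F$ is a functor on the cyclic category without degeneracies, cf.\ \cite[section 3.1]{Che1}.

Let $V^{\otimes I}=\bigoplus_{(L_i)}\bigotimes_{i\in I}V(L_{i-1},L_i)$, and let $\mu_J:V^{\otimes I}\to V^{\otimes I/J}$ apply $\mu$ to the block $J$. Taking one $I$ of each cardinality, define
\begin{equation}\label{eq:D}
CC(F)=\bigoplus_I\big(F(I)\otimes V^{\otimes I}\big)_{\Aut(I)},\qquad D(\alpha\otimes x)=\delta\alpha\otimes x+(-1)^{|\alpha|}\sum_JJ^*\alpha\otimes\mu_Jx.
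\end{equation}
In $D^2$, the terms with one $\delta$ cancel because $J^*$ is a chain map. Terms with two disjoint blocks cancel in pairs, and nested blocks give the $\mathcal A_\infty$-relations. So $D^2=0$.

An operator $T$ between coefficient systems that commutes with isomorphisms and all $J^*$ induces an operator $T\otimes1$, again written $T$. Its graded commutator with $D$ is induced by $[\delta,T]$. An $\mathcal A_\infty$-functor acts on $CC(F)$ by summing over all decompositions of $I$ into blocks, applying the functor to the letters and the maps $J^*$ to $\alpha$. This action commutes with every such $T$.

\begin{lemma}\label{lem:contract}
Let $h$ be an operator of degree $-1$ on a complex, with $dh+hd=1-\nu$. Suppose $\nu$ is locally nilpotent, or raises a filtration for which the complex is complete. Then the complex is contractible.
\end{lemma}
\begin{proof}
The chain map $1-\nu$ is invertible, and $h(1-\nu)^{-1}$ is a contraction.
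\end{proof}

\begin{lemma}\label{lem:qi}
Let $F\to F'$ be a morphism of coefficient systems which, for each $I$, is a quasi-isomorphism of complexes of free $R[\Aut(I)]$-modules. Then $CC(F)\to CC(F')$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
For each $I$, the cone is a bounded acyclic complex of free modules. It therefore has an equivariant contraction $h_I$. The operator $h=\bigoplus h_I\otimes1$ anticommutes with the $\mu^1$-terms of $D$, so $Dh+hD-1$ lowers word length. Apply Lemma \ref{lem:contract}.
\end{proof}

3.2. \textbf{The non-unital $n$-fold Hochschild complex}. At an occupied marked point $r$, let $s_r$ denote the clockwise direction of motion of its occupant. An ordering of the occupied points co-orients an $n$-cell $c$. We write the co-oriented cell as $s_{r_1}\cdots s_{r_j}c$, where the $s_r$ are anticommuting symbols of degree $1$. Let $C_n^j(I)$ be the free $R$-module they span in codimension $j$, with
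\begin{equation}\label{eq:delta}
\delta(s_{r_1}\cdots s_{r_j}c)=\sum_{r\text{ empty}}s_rs_{r_1}\cdots s_{r_j}(c_r^--c_r^+).
\end{equation}
Here $c_r^-$ is obtained by moving the last input of the arc preceding $r$ onto $r$. Likewise $c_r^+$ moves the first input of the arc following $r$. A term is omitted if its arc is empty.

This is the Borel--Moore complex of the cell decomposition, graded by codimension. By Poincar\'e duality it computes $H^*(X_I;R)$. An element of $C_n^j(I)$ is evaluated on generic $j$-chains by intersection, and $\delta$ is adjoint to the boundary. A cell determines a linear order on $I$, read from $0$, so $C_n(I)$ is free over $R[\Aut(I)]$.

For a block $J$ and a cell $c$, consider the closed arc running from the first input of $J$ to the last. Suppose it contains no marked point, or exactly one marked point, which is occupied. Then let $J^*c$ be the cell obtained by replacing $J$ with a single input, placed at that marked point if there is one. Keep the symbols $s_r$. In all other cases put $J^*c=0$.

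Equivalently, to evaluate $J^*\alpha$ on a generic chain, replace the collapsed input by a very small cluster of $|J|$ inputs and evaluate $\alpha$. This description shows that $J^*$ commutes with $\delta$ and is compatible with composition. Thus $C_n$ is a coefficient system, and the precise form of Definition \ref{def:nu} is
\begin{equation}
{}_nCC^{nu}(A)=CC(C_n).
\end{equation}
To obtain a word, read the inputs counterclockwise from $0$ and move each $s_r$ next to its occupant by the Koszul rule. This restores the usual degree of that letter. The rotation $\rho_{1/n}$ induces $\tau$.

On full cells, $\delta$ vanishes, and $D$ applies $\mu$ to all blocks containing at most one occupant. This is the differential of ${}_nCC(A)$. For $n=1$, the full cells give the Hochschild complex and the other cells give the bar complex. They are joined by $\delta$, which is the cyclic permutation minus the identity. This is $CC^{nu}(A)$.

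For $m\mid n$, subdivision of cells gives a morphism $\sd:C_m\to C_n$. It induces the identity of $H^*(X_I;R)$. By Lemma \ref{lem:qi},
\begin{equation}\label{eq:sd}
\sd:{}_mCC^{nu}(A)\to{}_nCC^{nu}(A)
\end{equation}
is a homotopy equivalence. It is $\Z/m$-equivariant, and for $m=1$ it is the map of section 1.2.

\begin{lemma}\label{lem:unit}
If $A$ is unital, then ${}_nCC(A)\subset{}_nCC^{nu}(A)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The inclusion splits as a map of graded modules, so it suffices to contract the quotient. Filter the quotient by the number of occupied marked points. This filtration is finite and split, so by Lemma \ref{lem:contract} it suffices to contract the associated graded complex, from which $\delta$ is absent.

That complex is a direct sum indexed by the proper subset $S$ of occupied marked points. The summand with $S=\emptyset$ splits further according to which arcs are nonempty. For each summand we can therefore choose an empty marked point $r$ such that every word has a letter in $(r,r+1/n]$. Read words starting from $r$. No block contributing to the differential crosses $r$.

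Let $h$ insert the unit $e$ immediately after $r$, with the Koszul sign. In $Dh+hD$, the terms whose blocks avoid $e$ cancel, and $\mu^1(e)=0$. What remains is $\mu^2(e,\cdot)$ applied to the first letter, plus terms lowering length. Write $\mu^2(e,\cdot)-1=\mu^1\kappa+\kappa\mu^1$, and let $\kappa_1$ apply $\kappa$ to the first letter. Then $[D,h-\kappa_1]-1$ lowers length, and Lemma \ref{lem:contract} applies.
\end{proof}

3.3. \textbf{A strict circle action}. Define a coefficient system $Y_n\subset C_n$ by
\[Y_n^0=C_n^0,\qquad Y_n^1=\ker(\delta:C_n^1\to C_n^2),\qquad Y_n^j=0\quad(j\geq2).\]
It is preserved by $\tau$. An element $f\in Y_n^0$ is a function on the open cells, and $(\tau f)(z)=f(\rho_{-1/n}z)$. An element $\alpha\in Y_n^1$ can be evaluated on generic paths, and the result is invariant under homotopy with fixed endpoints. For generic $z$, put
\begin{equation}\label{eq:sigma}
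\gamma_z(s)=\rho_{-s}z\quad(0\le s\le1/n),\qquad(\sigma\alpha)(z)=\alpha(\gamma_z).
\end{equation}
Set $\sigma=0$ on $Y_n^0$.

\begin{lemma}\label{lem:sigma}
The formula \eqref{eq:sigma} defines an operator of degree $-1$ on $Y_n$ that commutes with isomorphisms and all $J^*$. It satisfies
\begin{equation}\label{eq:sigmarel}
\delta\sigma+\sigma\delta=\tau-1,\qquad\sigma\tau=\tau\sigma,\qquad\sigma^2=0.
\end{equation}
If $n=mr$, then $\sd(Y_m)\subset Y_n$ and $\sd\circ\sigma=(1+\tau+\dots+\tau^{r-1})\,\sigma\circ\sd$.
\end{lemma}
\begin{proof}
Let $\eta$ be a generic path from $z$ to $z'$. The square swept out by rotating $\eta$ gives
\begin{equation}\label{eq:square}
\alpha(\gamma_{z'})-\alpha(\gamma_z)=\alpha(\rho_{-1/n}\eta)-\alpha(\eta).
\end{equation}
If $\eta$ stays in one open cell, so does $\rho_{-1/n}\eta$, and the right side vanishes. Hence $\sigma\alpha$ is constant on open cells. In general, \eqref{eq:square} says $\delta\sigma\alpha=(\tau-1)\alpha$. For $f\in Y_n^0$ we have $(\sigma\delta f)(z)=f(\rho_{-1/n}z)-f(z)$. This proves the first relation.

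Rotations commute with each other, with relabelling, and with replacing an input by a small cluster. So $\sigma$ commutes with $\tau$, with isomorphisms, and with $J^*$. We have $\sigma^2=0$ for degree reasons. For the last claim, $\sd$ preserves cocycles, and rotation through $1/m$ is a concatenation of $r$ rotations through $1/n$.
\end{proof}

For $n=1$ we have $Y_1=C_1$. The operator $\sigma$ sends the wall $\{z_i=0\}$ to the constant function $1$. On words, it is therefore the sum of all cyclic permutations, which is Connes' operator $B$. For general $n$, we obtain a chain map $\sd:CC^{nu}(A)\to CC(Y_n)$ with
\begin{equation}\label{eq:B}
\sd\circ B=N\sigma\circ\sd.
\end{equation}
The operator $\tau^j\sigma\,\sd$ sends the wall $\{z_i=0\}$ to the indicator function of $\{z_i\in(j/n,(j+1)/n)\}$. Hence
\begin{equation}\label{eq:E}
E_j=\tau^j\sigma\,\sd.
\end{equation}
From now on we suppress the map $CC(Y_n)\to{}_nCC^{nu}(A)$ from the notation.

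\section{Open-closed maps from circle-equivariant data}
4.1. \textbf{Signs and the boundary formula}. Let $\Gamma$ be a compact oriented manifold with corners, of dimension $a$. Take a family over $\Gamma$ which is regular over every product of a face of $\Gamma$ with an $n$-cell, and over the strata with bubbles.

For $x\in V^{\otimes I}$, let $\mathcal M_\Gamma(x,y)$ be the moduli space over $\Gamma\times X_I$. We orient it by the usual determinant line isomorphism. The orientation of $\Gamma$ is placed first, and the tangent line of the circle at $z_i$ is placed with the $i$-th input. These lines account for the shift from $A$ to $V$.

Let $C^n_*(I)$ be the dual of $C_n(I)$, with $C^n_j(I)$ in degree $-j$. Let $\partial$ and $J_*$ be the transposes of $\delta$ and $J^*$. Counting rigid solutions over the co-oriented cells, that is, intersecting $\mathcal M_\Gamma(x,y)$ with them, gives a map of degree $-a$,
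\[m_\Gamma:V^{\otimes I}\to C^n_*(I)\otimes QH,\qquad m_\Gamma(x)=\sum_y[\mathcal M_\Gamma(x,y)]\otimes y.\]
For $\alpha\in C_n^j(I)$, define
\begin{equation}\label{eq:O}
O_\Gamma(\alpha\otimes x)=(-1)^{ja+j(j+1)/2}(\alpha\otimes1)\,m_\Gamma(x).
\end{equation}
Invariance under relabelling makes this a map ${}_nCC^{nu}(\cF)\to QH$. If the family is given only over the closures of full cells, we get a map on ${}_nCC(\cF)$.

If the data factor through a parameter space of dimension less than $a$, then $O_\Gamma=0$. Indeed, the linearized problem at any solution has a kernel, so no solution is both rigid and regular. We call such families \emph{degenerate}.

\begin{lemma}\label{lem:stokes}
We have $dO_\Gamma-(-1)^aO_\Gamma D=O_{\partial\Gamma}$.
\end{lemma}
\begin{proof}
We first list the codimension one strata in the closure of a cell $c$. A stratum with $b$ disk bubbles and main component in the cell $c'$ has dimension $|I|-b-\operatorname{codim}c'$. Every marked point occupied in $c$ is occupied in $c'$. So there are two possibilities. Either $b=0$ and one more marked point is occupied, which gives the terms of $\delta c$. Or $b=1$ and the occupied points are unchanged, which means that $c'=J^*c$ for the block $J$ on the bubble.

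By (A3), the boundary of a one-dimensional moduli space over $\Gamma\times c$ consists of solutions over these strata, solutions over $\partial\Gamma$, and broken trajectories. Strip breaking accounts for the blocks with $|J|=1$. Thus
\begin{equation}\label{eq:m}
(\partial\otimes1+1\otimes d)\,m_\Gamma(x)=m_{\partial\Gamma}(x)+(-1)^a\sum_J(J_*\otimes1)\,m_\Gamma(\mu_Jx).
\end{equation}
The signs are Koszul signs for the following reason. Near a face where $J$ collides, the coordinates of its inputs split into the position, size and shape of the cluster. The position gives the tangent line of the new input. The size is normal to the face, and the shape parametrizes $\mathcal R^{|J|+1}$. This is the same local model as at a face of an associahedron, so it produces the same signs as in the $\mathcal A_\infty$-relations.

Now apply $\alpha\otimes1$ to \eqref{eq:m} and multiply by $(-1)^{j+ja+j(j+1)/2}$. This gives
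\[dO_\Gamma(\alpha\otimes x)-(-1)^aO_\Gamma(\delta\alpha\otimes x)=O_{\partial\Gamma}(\alpha\otimes x)+(-1)^{a+j}\sum_JO_\Gamma(J^*\alpha\otimes\mu_Jx),\]
which is the claim.
\end{proof}

4.2. \textbf{Rotating a family}. Given a family over $\Gamma$, its \emph{rotation} is the family over $\Gamma'=[0,1/n]\times\Gamma$ whose datum at $(s,w,z)$ is the pullback under $\rho_s$ of the datum at $(w,\rho_sz)$.

\begin{lemma}\label{lem:rotate}
If both families are regular, then $O_{\Gamma'}=(-1)^aO_\Gamma\,\sigma$ on $CC(Y_n)$.
\end{lemma}
\begin{proof}
Rotation fixes the center of the disk. So $u\mapsto u\circ\rho_s$ matches solutions over $(w,z)$ with solutions over $(s,w,\rho_{-s}z)$. It gives an identification
\[\mathcal M_{\Gamma'}(x,y)=[0,1/n]\times\mathcal M_\Gamma(x,y).\]
This preserves orientations, because $\rho_s$ is connected to the identity through rotations.

Let $\alpha\in Y_n^0$. A solution contributing to $O_{\Gamma'}(\alpha\otimes x)$ would give a solution over $\Gamma\times X_I$ of virtual dimension $-1$. There are none, so both sides vanish.

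Let $\alpha\in Y_n^1$. The relevant spaces $\mathcal M_\Gamma(x,y)$ are now finite sets of signed points $u$. By regularity, each lies over a point $z_u$ of an open cell. The corresponding component of $\mathcal M_{\Gamma'}(x,y)$ is an arc lying over $\gamma_{z_u}$. Again by regularity, this path avoids cells of codimension at least two. Its intersection number with $\alpha$ is $\alpha(\gamma_{z_u})=(\sigma\alpha)(z_u)$. Therefore
\[(\alpha\otimes1)\,m_{\Gamma'}(x)=(\sigma\alpha\otimes1)\,m_\Gamma(x).\]
The signs in \eqref{eq:O} are $(-1)^{(a+1)+1}$ on the left and $+1$ on the right.
\end{proof}

For a cyclic Floer datum, the faces $F_i$ are degenerate, and the outer face of $\cG_k$ is the rotation of $\cG_{k-1}$ with $n=1$. The two lemmas thus give $dO_{\cG_k}-O_{\cG_k}D=O_{\cG_{k-1}}B$. This recovers the fact that $OC^{S^1}$ is a chain map.

4.3. \textbf{Circle-equivariant Floer data}. A \emph{circle-equivariant Floer datum} is a smooth family over $S^\infty$ satisfying \eqref{eq:equiv} for every $s$. This is invariance under an action of $S^1\times\Aut(I)$ on $S^\infty\times\overline X_I$. The action is free, since $S^1$ acts freely on $S^\infty$ and $\Aut(I)$ acts freely on $\overline X_I$. It respects the faces. So such data exist, by (A1) and induction on $|I|$.

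By (A2), we may choose the datum to be regular for all of the following countably many families:
\begin{itemize}
\item the $\Delta_j$ and their faces, together with all $n$-cells, for all $n$;
\item the maps $q_k:\cG_k\to\Delta_{2k}$ of Lemma \ref{lem:q} and their faces, together with all $1$-cells.
\end{itemize}
The maps $q_k$ are purely topological and are chosen first. We fix such a datum. It depends on neither $n$ nor $R$.

The operations $O_j=O_{\Delta_j}$ are now defined on all of ${}_nCC^{nu}(\cF)$, and they satisfy \eqref{eq:rel} there. Lemma \ref{lem:assemble} gives a chain map
\begin{equation}
\widetilde{OC}{}^{\Z/n}:{}_nCC^{nu}(\cF)^{h\Z/n}\to QH^{h\Z/n}.
\end{equation}
Restricting our datum to full cells gives a $\Z/n$-Floer datum, and for this choice $\widetilde{OC}{}^{\Z/n}\circ\iota=OC^{\Z/n}$.

The family over $\Delta_{2k+1}$ is the rotation of the family over $\Delta_{2k}$. By Lemma \ref{lem:rotate},
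\begin{equation}\label{eq:key}
O_{2k+1}=O_{2k}\,\sigma\qquad\text{on }CC(Y_n).
\end{equation}
For $n=1$, equations \eqref{eq:rel} and \eqref{eq:key} show that
\begin{equation}
OC^{circ}=\sum_{k\ge0}t^kO_{2k}:CC^{S^1}(\cF)\to QH[[t]]
\end{equation}
is a chain map. The cell $\Delta_{2k}$ does not depend on $n$. By regularity, rigid solutions over $\Delta_{2k}\times c$, for a $1$-cell $c$, avoid the lower-dimensional $n$-cells in $c$. Hence, for every $n$,
\begin{equation}\label{eq:circ}
OC^{circ}=\sum_{k\ge0}t^kO_{2k}\circ\sd.
\end{equation}

\section{The $\Z/n$-Gysin comparison map}
5.1. \textbf{Proof of Proposition \ref{prop:alg}}. For $y\in CC(Y_n)$, put $\varphi(y)=y+\theta\sigma y$. By \eqref{eq:sigmarel},
\[d\varphi(y)=Dy+\theta(\tau-1)y-\theta D\sigma y+tN\sigma y=Dy+\theta\sigma Dy+tN\sigma y=\varphi(Dy+tN\sigma y).\]
Together with \eqref{eq:B}, this shows that $\varphi\circ\sd$ is a chain map $CC^{S^1}(A)\to{}_nCC^{nu}(A)^{h\Z/n}$.

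On any complex $C^{h\Z/n}$, define
\begin{equation}
\Theta(x)=\theta x,\qquad\Theta(\theta x)=-tPx.
\end{equation}
Using \eqref{eq:P}, we compute
\[(d\Theta+\Theta d)(x)=tNx-tP(\tau-1)x=nt\,x,\qquad(d\Theta+\Theta d)(\theta x)=-t\theta(\tau-1)Px+t\theta Nx=nt\,\theta x.\]
So $d\Theta+\Theta d=nt$. It follows that
\begin{equation}\label{eq:Phi2}
\Phi_n(x)=\varphi(\sd\,x),\qquad\Phi_n(\theta x)=\Theta\varphi(\sd\,x)=\theta\,\sd\,x-tP\sigma\,\sd\,x
\end{equation}
is a chain map out of $K_n(CC^{S^1}(A))$. By \eqref{eq:E}, these are the formulas \eqref{eq:Phi}. They are induced by operators on coefficient systems defined over $\Z$, which gives the naturality statements.

Give $\theta$ weight $1$ and $t$ weight $2$. The weight-preserving part of either differential is $D$, with the Koszul sign on multiples of $\theta$. The weight-preserving part of $\Phi_n$ is $\sd$. By \eqref{eq:sd}, the cone of $\sd$ has a contraction. Extend it linearly in $t$ and $\theta$ to an operator $h$ on the cone of $\Phi_n$. Then $dh+hd-1$ raises weight, and Lemma \ref{lem:contract} gives an $R[[t]]$-linear contraction. This proves 1). The same argument, with Lemma \ref{lem:unit} in place of \eqref{eq:sd}, proves 2). \qed

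5.2. \textbf{Compatibility with open-closed maps}.
\begin{thm}\label{thm:strict}
For the circle-equivariant datum of section 4.3, we have $\widetilde{OC}{}^{\Z/n}\circ\Phi_n=K_n(OC^{circ})$.
\end{thm}
\begin{proof}
Let $x\in CC^{nu}(\cF)$ and $y=\sd\,x\in CC(Y_n)$. By \eqref{eq:key} and \eqref{eq:sigmarel},
\[O_{2k+1}y=O_{2k}\sigma y,\qquad O_{2k+1}Py=O_{2k}P\sigma y,\qquad O_{2k+1}P\sigma y=0.\]
Substituting \eqref{eq:Phi2} into \eqref{eq:G}, we find
\begin{align*}
\widetilde{OC}{}^{\Z/n}\Phi_n(x)&=\sum_kt^k\big(O_{2k}y-\theta O_{2k+1}y+\theta O_{2k}\sigma y+tO_{2k+1}P\sigma y\big)=\sum_kt^kO_{2k}y,\\
\widetilde{OC}{}^{\Z/n}\Phi_n(\theta x)&=\sum_kt^k\big(\theta O_{2k}y+tO_{2k+1}Py-tO_{2k}P\sigma y+t\theta O_{2k+1}P\sigma y\big)=\theta\sum_kt^kO_{2k}y.
\end{align*}
By \eqref{eq:circ}, these equal $OC^{circ}(x)$ and $\theta\,OC^{circ}(x)$.
\end{proof}

\section{Comparison with the classical constructions}
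It remains to identify $OC^{circ}$ with Ganatra's map and to remove the dependence on Floer data.

6.1. \textbf{Ganatra's parameter spaces and the infinite sphere}.
\begin{lemma}\label{lem:q}
There are smooth maps $q_k:(\cG_k,\partial\cG_k)\to(\Delta_{2k},S^{2k-1})$ of degree $1$ such that:
\begin{enumerate}[label=\arabic*)]
\item on $F_i$, $0\le i<k$, the map $q_k$ is obtained by forgetting $p_{i+1}$ and applying $q_{k-1}$;
\item $q_k(e^{-2\pi is}(p,\frac12))=e^{2\pi is}q_{k-1}(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\cG_0$ and $\Delta_0$ are points. Given $q_0,\dots,q_{k-1}$, the two conditions prescribe $q_k$ on each face, with values in $S^{2k-1}$. We check that the prescriptions agree on intersections.

On $F_i\cap F_j$, both forget $p_{i+1}$ and $p_{j+1}$. On the intersection of $F_i$ with the outer face, for $i<k-1$, they agree because forgetting a point commutes with rotation. A point in the intersection of $F_{k-1}$ with the outer face has the form $e^{-2\pi is}(p,\frac12)$ with $p=e^{-2\pi is'}(p',\frac12)$. There both prescriptions give $e^{2\pi i(s+s')}q_{k-2}(p')$.

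Smooth maps on the faces of a manifold with corners that agree on intersections extend to a smooth map $v:\cG_k\to\mathbb C^k$. Identify $\Delta_{2k}$ with the unit ball of $\mathbb C^k$ by a diffeomorphism fixing the boundary. Put $q_k=\chi v/|v|$, where $\chi:\cG_k\to[0,1]$ is smooth, supported where $v\ne0$, and equal to $1$ exactly on the boundary.

The degree of $q_k$ is the degree of its restriction to the boundary. On each $F_i$ this restriction factors through a manifold of dimension $2k-2$, so these faces contribute nothing. By 2) and our orientation conventions, the outer face contributes $\deg q_{k-1}=1$.
\end{proof}

\begin{prop}\label{prop:classical}
The pullback of the circle-equivariant datum along the maps $q_k$ is a regular cyclic Floer datum. For this datum, $OC^{S^1}=OC^{circ}$.
\end{prop}
\begin{proof}
Condition (G1) follows from Lemma \ref{lem:q} 1). Condition (G2) follows from Lemma \ref{lem:q} 2) and \eqref{eq:equiv}. Regularity was arranged in section 4.3.

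Fix a $1$-cell $c$. A rigid solution over $\cG_k\times c$ is a rigid solution over some $(w,z)\in\Delta_{2k}\times c$, together with a point $p\in q_k^{-1}(w)$. By regularity, $w$ is an interior point. The linearized operator for $\Delta_{2k}\times c$ is an isomorphism. The operator for $\cG_k\times c$ is its composite with the map induced by $dq_k(p)$, and is also an isomorphism. So $w$ is a regular value of $q_k$, and the signs of the two solutions differ by the local degree at $p$. Summing over $p$ gives $O_{\cG_k}=\deg(q_k)\,O_{2k}=O_{2k}$.
\end{proof}

6.2. \textbf{Proof of Theorem \ref{thm:main}}. Part 1) is Theorem \ref{thm:strict} combined with Proposition \ref{prop:classical}. For part 2) we need the usual invariance statement.

\begin{lemma}\label{lem:indep}
Up to homotopy, $OC^{S^1}$ is independent of the cyclic Floer datum, and $OC^{\Z/n}$ is independent of the $\Z/n$-Floer datum.
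\end{lemma}
\begin{proof}
Join two choices by a path of data of the same type. The path is constructed by the same induction as a single choice. At each step the data are prescribed on the boundary of the parameter space, which now includes the two ends of the path, and (A1) and (A2) provide a regular extension. Write $O^0$ and $O^1$ for the operations at the ends.

In the cyclic case, let $H_k=O_{[0,1]\times\cG_k}$. The faces $[0,1]\times F_i$ are degenerate. Lemmas \ref{lem:stokes} and \ref{lem:rotate} give
\[dH_k+H_kD+H_{k-1}B=O^1_{\cG_k}-O^0_{\cG_k}.\]
So $\sum t^kH_k$ is a homotopy.

In the finite case, let $H_j=O_{[0,1]\times\Delta_j}$. Let $E=QH\oplus QH\oplus QH[-1]$ be the path complex, with $d(u,v,h)=(du,dv,v-u-dh)$. By Lemma \ref{lem:stokes}, the maps $(O^0_j,O^1_j,H_j):{}_nCC(\cF)\to E$ satisfy \eqref{eq:rel}. Lemma \ref{lem:assemble} gives a chain map into $E^{h\Z/n}$ whose two projections are the two versions of $OC^{\Z/n}$. The two projections $E\to QH$ are homotopic, which proves the claim.
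\end{proof}

The functor $K_n$ preserves homotopies. By Lemma \ref{lem:indep}, it therefore suffices to prove 2) for the data of part 1). For these,
\[OC^{\Z/n}\circ\Psi_n=\widetilde{OC}{}^{\Z/n}\circ\iota\circ\Psi_n\simeq\widetilde{OC}{}^{\Z/n}\circ\Phi_n=K_n(OC^{S^1}).\tag*{\qed}\]

6.3. \textbf{Proof of Corollary \ref{cor:main}}. 1) The complex $K_n(E)$ contains $E$, with quotient $\theta E$ and connecting map $nt$. This sequence is natural in $E$, so Theorem \ref{thm:main} gives the claim.

2) If $nR=0$, then $\Theta$ anticommutes with $d$, and $\Theta^2=-tP$. The operator $\tau$ on $C^{h\Z/n}$ is homotopic to the identity, through the homotopy $x\mapsto0$, $\theta x\mapsto x$. So on cohomology $\Theta^2=-\binom n2t=\binom n2t$. Letting $\theta$ act by $\Theta$ thus defines a $\Lambda_n$-module structure, which $\iota$ preserves. By \eqref{eq:Phi2}, $\Phi_n(\theta x)=\Theta\Phi_n(x)$. Hence $\Psi_n$ induces the stated isomorphism of modules, and Theorem \ref{thm:main} identifies the maps.

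3) Let $n=mr$. Write $N_r(\tau)$ and $P_r(\tau)$ for the polynomials $N$ and $P$ with $r$ in place of $n$. For a complex $C$ with a $\Z/n$-action, restriction is the chain map
\[\mathrm{res}:C^{h\Z/n}\to C^{h\Z/m},\qquad x+\theta x'\mapsto x+\theta N_r(\tau)x'.\]
Together with \eqref{eq:sd} and Lemma \ref{lem:unit}, this defines $HH^{\Z/n}\to HH^{\Z/m}$. Let $\pi:K_n(E)\to K_m(E)$ be the map $x+\theta x'\mapsto x+r\theta x'$. On $QH^{h\Z/n}$, restriction equals $\pi$. We claim that $\mathrm{res}\circ\Phi_n\simeq\sd\circ\Phi_m\circ\pi$.

Let $x\in CC^{nu}(\cF)$ and $y=\sd\,x\in CC(Y_n)$. By Lemma \ref{lem:sigma}, the two maps agree on $x$. On $\theta x$, their difference is
\[\theta\big(N_r(\tau)-r\big)y-t\big(P_n(\tau)-rP_m(\tau^r)N_r(\tau)\big)\sigma y.\]
In $\Z[\tau]$ we have $P_n(\tau)-rP_m(\tau^r)N_r(\tau)=N_m(\tau^r)P_r(\tau)$, as one checks after multiplying by $\tau-1$. So the difference is $dH+Hd$, where $H(x)=0$ and $H(\theta x)=-\theta P_r(\tau)\sigma y$. This proves the claim.

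By Theorem \ref{thm:main}, the maps $OC^{\Z/n}$ on cohomology therefore form a map of inverse systems. It is isomorphic to the one induced by the $K_n(OC^{S^1})$, with transition maps $\pi$.

Suppose $\ell R=0$ and $\ell\mid n$. Then $H^*(K_n(E))=H^*(E)\oplus\theta H^*(E)$, and the transition map from $\ell n$ to $n$ is the projection onto $H^*(E)$. The inverse limit is thus $H^*(E)$, naturally in $E$.

Finally, let $R=\Z$. The class $OC^{\Z/n}(\Psi_nx)$ determines $OC^{S^1}(x)$ modulo $nt\,H^*(M;\Z)[[t]]$. These subgroups intersect in zero, because $H^*(M;\Z)$ is finitely generated. \qed

\end{document}
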